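\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{hipo}[teor]{Hypothesis}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\G}{\Gamma}
\newcommand{\wit}{\widetilde}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mb}{\mathfrak b}
\newcommand{\mr}{\mathfrak r}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\rmd}{\mathrm d}

\begin{document}
\title[Rate-induced tipping via the logistic equation]
{Rate-induced tipping for nonautonomous quadratic equations:
an elementary proof via the logistic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
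Longo, N\'u\~nez, Obaya and Rasmussen described the three possible global
dynamics of $y'=-(y-(2/\pi)\arctan(ct))^2+p(t)$ when the limit equations
have an attractor-repeller pair. Their description rests on the
hyperbolicity of uniformly separated solutions of $x'=-x^2+q(t)\,x+p(t)$,
which they obtained from the theory of skew-product flows. We prove these
results, and the associated saddle-node bifurcation theorem, using only the
basic theory of scalar initial value problems. The position of a solution
relative to two given ones satisfies a logistic equation, which can be
integrated. The resulting constants are explicit, and uniform continuity of
the coefficients is not needed.
\end{abstract}
\maketitle

\section{Introduction}
A system which is stable for every frozen value of its external conditions
may still collapse if these conditions move too quickly. This mechanism,
called rate-induced tipping, was singled out by Ashwin, Wieczorek, Vitolo and
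Cox~\cite{awvc} in connection with climate models. Ashwin, Perryman and
Wieczorek~\cite{apw} formulated it in terms of a local pullback attractor of
an equation joining an autonomous past to an autonomous future.

Longo, N\'u\~nez, Obaya and Rasmussen~\cite{lnor} allowed the past and the
future to depend on time as well. They considered
\begin{equation}\label{1.ecu}
 y'=-\Big(y-\frac2\pi\arctan(ct)\Big)^2+p(t)\,,\qquad c>0\,,
\end{equation}
for a bounded and uniformly continuous $p$ such that $x'=-x^2+p(t)$ has two
hyperbolic solutions. Their main results, numbered as in the arXiv version,
are the following.
\begin{itemize}[leftmargin=*]
\item If the extremal bounded solutions of $x'=-x^2+q(t)\,x+p(t)$ are
uniformly separated, then they are hyperbolic and govern all the other
solutions \cite[Theorem~3.5]{lnor}.
\item The family $x'=-x^2+q(t)\,x+p(t)+\lb$ has a single bifurcation value,
of saddle-node type \cite[Theorem~3.6]{lnor}.
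\item Equation \eqref{1.ecu} has either an attractor-repeller pair joining
those of the past and the future, or a single bounded solution joining the
past attractor to the future repeller, or no bounded solution. In each case
the behavior of every solution is known \cite[Theorems~4.3--4.6]{lnor}.
\item The sign of a Lipschitz function of $c$ decides which case occurs, and
tipping is a collision of the attractor with the repeller
\cite[Theorem~4.13, Proposition~4.15 and Theorem~4.16]{lnor}.
\end{itemize}

The original proof has two demanding parts. The first result is proved on the
hull of $(q,p)$, starting from the theory of concave skew-product semiflows
over a minimal base of N\'u\~nez, Obaya and Sanz~\cite{nos}, and using a
dichotomy theorem of Sacker and Sell~\cite{sase}. The classification then
requires a persistence theorem for hyperbolic solutions, applied to a
sequence of truncated equations. The later extensions to wider classes of
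equations also work on the hull: see Longo, N\'u\~nez and
Obaya~\cite{lno1,lno2}, and Due\~nas, N\'u\~nez and Obaya~\cite{dno}, who use
ergodic measures and Lyapunov exponents. The recent application of Beekmann
and Lux-Gottschalk~\cite{belu} takes the classification from \cite{lno2}.

We prove all four results, replacing both parts by one change of variables.
If $x_1<x_2$ solve the quadratic equation and $w=x_2-x_1$, then
$x=x_1+\theta\,w$ transforms it into
\begin{equation}\label{1.log}
 \theta'=w(t)\,\theta\,(1-\theta)\,.
\end{equation}
Integrating \eqref{1.log} gives the first result. The same change, made with
the attractor and the repeller of the past, transforms \eqref{1.ecu} into
\eqref{1.log} plus a term which vanishes as $t\to-\infty$. The classification
then follows from the sign of $\theta\,(1-\theta)$. There is no hull,
invariant measure, fixed point argument or persistence theorem. The only
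results used without proof are existence, uniqueness, continuation,
continuous dependence and comparison for scalar initial value problems.

The change of variables itself is old. It is the classical integration of a
Riccati equation with two known solutions (see Ince~\cite[Chapter~II]{ince}).
Frey~\cite{frey} has recently written it in terms of hyperbolic functions,
and read from it that a suitable pair of solutions consists of an attractor
and a separatrix. The logarithmic derivative of the difference of two
solutions is a familiar tool for concave periodic equations; for results of
Ambrosetti--Prodi type on periodic and bounded solutions, see
Mawhin~\cite{mawh} and Tineo~\cite{tine}. Convex combinations of the
attractor and the repeller are used as lower solutions in \cite{lno2}, to
obtain tracking criteria once the classification is known. What we add is the
derivation of the theorems of \cite{lnor} from \eqref{1.log}, which we have
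not seen elsewhere. The numerical examples of \cite{lnor} are not revisited.

Section~\ref{2.sec} fixes the terminology. Section~\ref{3.sec} contains the
first two results of the list, and Section~\ref{4.sec} the last two.

\section{Basic notions for scalar quadratic equations}\label{2.sec}
Let $q,p\colon\R\to\R$ be bounded and continuous, and consider
\begin{equation}\label{2.ecu}
 x'=f(t,x):=-x^2+q(t)\,x+p(t)\,.
\end{equation}
Solutions are understood to be maximal, and $x(t,s,x_0)$ is the one with
value $x_0$ at time $s$. We write $\n{\cdot}$ for the supremum norm. One
function \emph{approaches} another as $t\to\infty$ (or $t\to-\infty$) if both
are defined on a corresponding half-line and their difference tends to $0$.
Two globally defined solutions $x_1<x_2$ are \emph{uniformly separated} if
$\inf_\R(x_2-x_1)>0$.

For a solution $b$, set
\[
 E_b(t,s):=\exp\int_s^t\big(q(l)-2\,b(l)\big)\,\rmd l\,.
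\]
A globally defined solution $b$ is \emph{hyperbolic attractive} if there are
$k\ge1$ and $\beta>0$ with $E_b(t,s)\le k\,e^{-\beta(t-s)}$ for $t\ge s$. It
is \emph{hyperbolic repulsive} if instead $E_b(t,s)\le k\,e^{\beta(t-s)}$ for
$t\le s$. In either case $(k,\beta)$ is a \emph{dichotomy constant pair}.

A solution $b$ is \emph{locally pullback attractive} if there are $T\in\R$
and $\ep>0$ such that $b$ is defined on $(-\infty,T]$, the solution
$x(\cdot,s,x_0)$ is defined on $[s,T]$ whenever $s\le T$ and
$|x_0-b(s)|\le\ep$, and
\[
 \lim_{s\to-\infty}\ \max_{|x_0-b(s)|\le\ep}|b(t)-x(t,s,x_0)|=0
 \qquad\text{for every }t\le T\,.
\]
Exchanging past and future gives the definition of \emph{locally pullback
repulsive}.

A \emph{lower solution} on an interval is a $C^1$ function $b$ with
$b'\le f(t,b)$ there. By the comparison theorem, as long as both sides are
defined,
\begin{equation}\label{2.comp}
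 x(t,s,b(s))\le b(t)\qquad\text{for }t\le s\,.
\end{equation}

Finally, \emph{time reversal} is the substitution $x(t)\mapsto-x(-t)$, which
takes \eqref{2.ecu} to the equation with coefficients $-q(-t)$ and $p(-t)$.
It preserves lower solutions, reverses order, and exchanges past with future
and attractive with repulsive, keeping the constants. So only one of each
pair of symmetric assertions needs a proof.

\section{The bounded solutions of the quadratic equation}\label{3.sec}
We construct the extremal solutions of \eqref{2.ecu}, show that they are
hyperbolic when they are uniformly separated, and then add a parameter.

\subsection{The extremal solutions}
The facts in this subsection are taken from \cite[Theorem~3.1]{lnor}; we
include a short proof. Fix $m>0$ such that $f(t,x)\le-x^2/2$ for $|x|\ge m$.
Then every solution is bounded above as time increases and bounded below as
time decreases. Thus a solution which is always less than $m$ is defined and
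bounded on a negative half-line, and we call it \emph{bounded in the past}.
Any other solution tends to $\infty$ at a finite left endpoint, by comparison
with $x'=-x^2/2$: it \emph{blows up in the past}. Symmetrically, a solution
either is always greater than $-m$ and \emph{bounded in the future}, or
\emph{blows up in the future}, tending to $-\infty$ at a finite time. In
particular, globally defined solutions take values in $(-m,m)$.

\begin{prop}\label{3.ext}
\begin{itemize}[leftmargin=2.2em]
\item[\rm(i)] If some solution is bounded in the past, there is a solution
$a$, with domain $(-\infty,l^-)$, such that $x(\cdot,s,x_0)$ is bounded in
the past if and only if $x_0\le a(s)$. Here $l^-\le\infty$, and we set
$a(s):=-\infty$ for $s\ge l^-$.
\item[\rm(ii)] If some solution is bounded in the future, there is a solution
$r$, with domain $(l^+,\infty)$, such that $x(\cdot,s,x_0)$ is bounded in the
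future if and only if $x_0\ge r(s)$. Here $l^+\ge-\infty$, and we set
$r(s):=\infty$ for $s\le l^+$.
\item[\rm(iii)] If there is a bounded solution, then $a$ and $r$ are globally
defined, and the bounded solutions are those with $r\le x\le a$.
\item[\rm(iv)] If $b$ is a bounded lower solution on $(-\infty,T]$, then $a$
exists and $b\le a$ there. If $b$ is a bounded lower solution on $\R$, then
there are bounded solutions and $r\le b\le a$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Take $s_0$ in the domain of a solution which is bounded in the past. The
values at $s_0$ of all such solutions form a nonempty set bounded above by
$m$. It is closed, since exceeding $m$ at some time is an open condition on
the initial value. Let $a$ be the solution through its maximum. A solution
starting below $a$ cannot blow up in the past. Conversely, let $x$ be bounded
in the past. If $x>a$ near $-\infty$, then $x$ remains between $a$ and $m$ up
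to time $s_0$, contradicting the choice of $a(s_0)$. So $x\le a$ on their
common domain. If $l^-$ is finite, then $a$ tends to $-\infty$ there, and
hence $x$ is not defined at $l^-$.

Time reversal gives (ii), and (iii) follows from (i) and (ii). In (iv),
inequality \eqref{2.comp} shows that $x(\cdot,s,b(s))$ is bounded in the past
for $s\le T$, so that $b(s)\le a(s)$. The assertion on $\R$ follows from this
and time reversal.
\end{proof}

\subsection{The logistic equation and hyperbolicity}
The next computation is the basis of the paper. We state it on an arbitrary
interval because Section~\ref{4.sec} uses it on a half-line.

\begin{prop}\label{3.log}
Let $x_1<x_2$ be solutions of \eqref{2.ecu} defined on an interval $I$. Put
$w:=x_2-x_1$ and $W(t,s):=\int_s^tw(l)\,\rmd l$ for $s,t\in I$. Then the
substitution $x=x_1+\theta\,w$ takes \eqref{2.ecu} to \eqref{1.log}, and
\begin{equation}\label{3.E}
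 E_{x_2}(t,s)=\frac{w(t)}{w(s)}\,e^{-W(t,s)}\,,\qquad
 E_{x_1}(t,s)=\frac{w(t)}{w(s)}\,e^{W(t,s)}\,.
\end{equation}
If $t\ge s$ and $x_0>x_1(s)$, then $x(t,s,x_0)$ exists and
\begin{equation}\label{3.for}
 |x_2(t)-x(t,s,x_0)|\le\max\Big(1,\frac{w(s)}{x_0-x_1(s)}\Big)\,
 E_{x_2}(t,s)\,|x_2(s)-x_0|\,.
\end{equation}
If $t\le s$ and $x_0<x_2(s)$, then $x(t,s,x_0)$ exists and
\begin{equation}\label{3.back}
 |x_1(t)-x(t,s,x_0)|\le\max\Big(1,\frac{w(s)}{x_2(s)-x_0}\Big)\,
 E_{x_1}(t,s)\,|x_1(s)-x_0|\,.
\end{equation}
\end{prop}
\begin{proof}
Subtracting the equations of $x_2$ and $x_1$ gives $w'/w=q-x_1-x_2$. Hence
$q-2x_2=w'/w-w$ and $q-2x_1=w'/w+w$, which integrate to \eqref{3.E}. Since
$f$ is quadratic with leading coefficient $-1$, for every real $\theta$ we
have
\begin{equation}\label{3.id}
\begin{split}
 f(t,x_1+\theta\,w)&=(1-\theta)\,f(t,x_1)+\theta\,f(t,x_2)
 +\theta\,(1-\theta)\,w^2\\
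 &=x_1'+\theta\,w'+\theta\,(1-\theta)\,w^2\,,
\end{split}
\end{equation}
and this yields \eqref{1.log}. The solution of \eqref{1.log} with value
$\theta_0:=(x_0-x_1(s))/w(s)$ at time $s$ is
\[
 \theta(t)=\frac{\theta_0}{N(t)}\,,\qquad
 N(t):=\theta_0+(1-\theta_0)\,e^{-W(t,s)}\,.
\]
Let $\theta_0>0$ and $t\ge s$. Then $N(t)$ is a convex combination of
$\theta_0$ and $1$, so $N(t)\ge\min(1,\theta_0)>0$. Therefore the solution
exists, and
\[
 x_2(t)-x(t,s,x_0)=\frac{w(t)\,(1-\theta_0)\,e^{-W(t,s)}}{N(t)}
 =\frac{E_{x_2}(t,s)}{N(t)}\,\big(x_2(s)-x_0\big)\,.
\]
This proves \eqref{3.for}, and time reversal gives \eqref{3.back}.
\end{proof}

\begin{teor}\label{3.hyp}
Assume that \eqref{2.ecu} has bounded solutions and that
$\delta:=\inf_\R(a-r)>0$. Put $M:=\n{a-r}$.
\begin{itemize}[leftmargin=2.2em]
\item[\rm(i)] The solution $a$ is hyperbolic attractive and $r$ is hyperbolic
repulsive, both with dichotomy constant pair $(M/\delta,\delta)$.
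\item[\rm(ii)] Let $(k_a,\beta_a)$ and $(k_r,\beta_r)$ be any dichotomy
constant pairs for $a$ and $r$. Let $\ep>0$ and $C:=\max(1,M/\ep)$. Then
\[
 |a(t)-x(t,s,x_0)|\le C\,k_a\,e^{-\beta_a(t-s)}\,|a(s)-x_0|
\]
for $t\ge s$ and $x_0\ge r(s)+\ep$, and
\[
 |r(t)-x(t,s,x_0)|\le C\,k_r\,e^{\beta_r(t-s)}\,|r(s)-x_0|
\]
for $t\le s$ and $x_0\le a(s)-\ep$. With $C$ replaced by $1$, the first bound
holds for all $x_0\ge a(s)$ and the second for all $x_0\le r(s)$.
\item[\rm(iii)] There is no other hyperbolic solution, and no other pair of
uniformly separated solutions.
\end{itemize}
\end{teor}
\begin{proof}
For $x_1=r$ and $x_2=a$, assertion (i) follows from \eqref{3.E}, and (ii)
from \eqref{3.for} and \eqref{3.back}. Any other globally defined solution
$b$ satisfies $r<b<a$. By (ii), it approaches $a$ as $t\to\infty$ and $r$ as
$t\to-\infty$, so no other pair is uniformly separated. The second formula in
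\eqref{3.E}, for the pair $b<a$, gives $E_b(0,s)\ge(a(0)-b(0))/M$ for all
$s\le0$. Hence $b$ is not hyperbolic attractive. By time reversal it is not
hyperbolic repulsive either.
\end{proof}

In this situation $(a,r)$ is called an \emph{attractor-repeller pair}.
Theorem~\ref{3.hyp} contains \cite[Theorem~3.5]{lnor}, where the estimates
involving $\ep$ have exponents strictly smaller than $\beta_a$ and $\beta_r$.

\subsection{The saddle-node bifurcation}
We write $a_\lb$ and $r_\lb$ for the extremal solutions of
\begin{equation}\label{3.lb}
 x'=f(t,x)+\lb\,,\qquad\lb\in\R\,.
\end{equation}
The next statement is \cite[Theorem~3.6]{lnor}. The comparison arguments
follow that paper. In (iii), an explicit lower solution takes the place of
the persistence theorem.

\begin{teor}\label{3.bif}
There is a unique $\lb^*=\lb^*(q,p)\in[-\n{q^2/4+p},\n p]$ with the following
properties.
\begin{itemize}[leftmargin=2.2em]
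\item[\rm(i)] Equation \eqref{3.lb} has bounded solutions if and only if
$\lb\ge\lb^*$.
\item[\rm(ii)] If $\lb^*\le\lb<\mu$, then $r_\mu<r_\lb\le a_\lb<a_\mu$.
Moreover, $a_\lb\to\infty$ and $r_\lb\to-\infty$ uniformly on $\R$ as
$\lb\to\infty$.
\item[\rm(iii)] For $\lb=\lb^*$ no solution is hyperbolic, and
$\inf_\R(a_{\lb^*}-r_{\lb^*})=0$.
\item[\rm(iv)] For $\lb>\lb^*$ the solutions $a_\lb$ and $r_\lb$ are
uniformly separated, so that Theorem~\ref{3.hyp} applies.
\item[\rm(v)] $\lb^*(q,p+\lb)=\lb^*(q,p)-\lb$ for all $\lb\in\R$.
\end{itemize}
\end{teor}
\begin{proof}
We use Proposition~\ref{3.ext}(iv) throughout.

(i)\&(v) A bounded solution for one value of $\lb$ is a lower solution for
all larger values. The function $0$ is a lower solution for $\lb=\n p$. If
$\lb<-\n{q^2/4+p}$, the right-hand side of \eqref{3.lb} is below a negative
constant, and no solution is bounded. So the values of $\lb$ with bounded
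solutions form a half-line, whose infimum $\lb^*$ lies in the stated
interval. The solutions $a_{\lb^*+1/n}$, $n\ge1$, take values in a common
interval $[-m,m]$. By continuous dependence, so does the solution for $\lb^*$
whose value at $0$ is a limit point of $(a_{\lb^*+1/n}(0))$. This proves (i),
which implies (v) and uniqueness.

(ii)\&(iv) The bounded function $u:=a_\mu-a_\lb$ is nonnegative. For some
constant $\kappa>0$ it satisfies
\[
 u'=(q-a_\lb-a_\mu)\,u+\mu-\lb\ge-\kappa\,u+\mu-\lb\,.
\]
Integrating $(e^{\kappa t}u)'$ from $-\infty$ gives $u\ge(\mu-\lb)/\kappa$.
Time reversal gives a bound of the same kind for $r_\lb-r_\mu$. This proves
the inequalities in (ii) and, on taking $\lb=\lb^*$, also (iv). The limits
hold because any given constant is a lower solution for large $\lb$.

(iii) Suppose that $b$ is a hyperbolic solution for $\lb^*$. According to
whether it is attractive or repulsive, put
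\[
 v(t):=-\int_{-\infty}^tE_b(t,l)\,\rmd l\qquad\text{or}\qquad
 v(t):=\int_t^\infty E_b(t,l)\,\rmd l\,.
\]
In both cases $v$ is bounded and $v'=(q-2b)\,v-1$. Hence
\[
 (b+\ep v)'=f(t,b+\ep v)+\lb^*-\ep+\ep^2v^2\,.
\]
For small $\ep>0$, the function $b+\ep v$ is thus a bounded lower solution
for $\lb^*-\ep/2$, contradicting (i). The remaining assertion follows from
Theorem~\ref{3.hyp}(i).
\end{proof}

\section{Tracking and tipping}\label{4.sec}
The particular form of the transition plays no role in the classification.
We therefore consider
\begin{equation}\label{4.ecu}
 y'=-\big(y-\G(t)\big)^2+p(t)\,,
\end{equation}
where $p$ is bounded and continuous, and $\G\colon\R\to\R$ is continuous with
finite limits $\gamma_\pm$ at $\pm\infty$. This is equation \eqref{2.ecu}
with coefficients $2\G$ and $p-\G^2$. Its solutions are denoted by
$y(t,s,y_0)$. The assumption of \cite{lnor} is in force in the whole section.

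\begin{hipo}\label{4.hipo}
The equation $x'=-x^2+p(t)$ has two hyperbolic solutions $\wit r<\wit a$.
\end{hipo}

By Theorem~\ref{3.bif}, this forces $\lb^*(0,p)<0$, and $(\wit a,\wit r)$ is
an attractor-repeller pair. From now on,
\[
 w:=\wit a-\wit r\,,\qquad\delta:=\inf_\R w>0\,,\qquad M:=\n w\,.
\]
The functions $\wit a^\pm:=\wit a+\gamma_\pm$ and
$\wit r^\pm:=\wit r+\gamma_\pm$ form the attractor-repeller pairs of the
future and past equations $y'=-(y-\gamma_\pm)^2+p(t)$.

\subsection{Statement of the classification}
\begin{defi}
Following \cite{lnor}, equation \eqref{4.ecu} is in \textsc{Case A} when two
of its solutions are hyperbolic, in \textsc{Case B} when exactly one is
bounded, and in \textsc{Case C} when none is bounded.
\end{defi}

The first theorem collects what the three cases have in common.

\begin{teor}\label{4.half}
Under Hypothesis~\ref{4.hipo}, equation \eqref{4.ecu} has both extremal
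solutions of Proposition~\ref{3.ext}. Denote them by $\ma$ and $\mr$, with
domains $(-\infty,l^-)$ and $(l^+,\infty)$.
\begin{itemize}[leftmargin=2.2em]
\item[\rm(i)] The solution $\ma$ is locally pullback attractive and
approaches $\wit a^-$ as $t\to-\infty$. If $y_0<\ma(s)$, then
$y(\cdot,s,y_0)$ approaches $\wit r^-$ as $t\to-\infty$. If $y_0>\ma(s)$, it
blows up in the past.
\item[\rm(ii)] The solution $\mr$ is locally pullback repulsive and
approaches $\wit r^+$ as $t\to\infty$. If $y_0>\mr(s)$, then $y(\cdot,s,y_0)$
approaches $\wit a^+$ as $t\to\infty$. If $y_0<\mr(s)$, it blows up in the
future.
\end{itemize}
\end{teor}

The three behaviors in (i) exclude each other, so each one characterizes the
corresponding position of $y_0$. The same holds for (ii).

\begin{teor}\label{4.main}
Under Hypothesis~\ref{4.hipo}, equation \eqref{4.ecu} is in exactly one of
\textsc{Cases A}, \textsc{B} and \textsc{C}.
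\begin{itemize}[leftmargin=2.2em]
\item[\rm(A)] In \textsc{Case A}, $(\ma,\mr)$ is an attractor-repeller pair,
and no other solution is hyperbolic. As $t\to\pm\infty$, $\ma$ approaches
$\wit a^\pm$ and $\mr$ approaches $\wit r^\pm$. The solutions above $\mr$
approach $\ma$ as $t\to\infty$, and those below $\ma$ approach $\mr$ as
$t\to-\infty$. The bounded solutions are those with $\mr\le y\le\ma$.
\item[\rm(B)] In \textsc{Case B}, the bounded solution is $\mb=\ma=\mr$. It
is locally pullback attractive and repulsive, and it approaches $\wit a^-$ as
$t\to-\infty$ and $\wit r^+$ as $t\to\infty$. For any solution, lying above
$\mb$, blowing up in the past, and approaching $\wit a^+$ as $t\to\infty$ are
equivalent. So are lying below $\mb$, blowing up in the future, and
approaching $\wit r^-$ as $t\to-\infty$.
\item[\rm(C)] In \textsc{Case C}, $l^-$ and $l^+$ are finite, $\ma$ tends to
$-\infty$ at $l^-$, and $\mr$ tends to $\infty$ at $l^+$. Some solutions blow
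up both in the past and in the future, namely those with
$\ma(s)<y_0<\mr(s)$.
\end{itemize}
\end{teor}

\begin{nota}
For $\G(t)=(2/\pi)\arctan(ct)$, these two theorems together give
\cite[Theorems~4.3--4.6]{lnor}, with all the properties A1--A5, B1--B5 and
C1--C6 listed there. In (C) we use the conventions of
Proposition~\ref{3.ext} outside the domains of $\ma$ and $\mr$. When
$l^+<s<l^-$, both inequalities on $y_0$ are needed, and C6 must be read in
this way.
\end{nota}

\subsection{Proof of the classification}
\begin{proof}[Proof of Theorem~\ref{4.half}]
Time reversal replaces $\G(t)$ and $p(t)$ by $-\G(-t)$ and $p(-t)$, and
preserves Hypothesis~\ref{4.hipo}. So it suffices to treat $\ma$. Put
$\eta:=\G-\gamma_-$. By \eqref{3.id}, the substitution
$y=\wit r^-+\theta\,w$ takes \eqref{4.ecu} to
\begin{equation}\label{4.theta}
 \theta'=w(t)\,\theta\,(1-\theta)+g(t,\theta)\,,\qquad
 g:=\frac{\eta\,(2\,\wit r+2\,\theta\,w-\eta)}{w}\,.
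\end{equation}
Here $w\ge\delta$, and $g\to0$ as $t\to-\infty$ uniformly for $\theta$ in
bounded sets.

\smallskip
\textsc{Step 1.} \emph{A solution $\theta$ of \eqref{4.theta} which is
bounded on a negative half-line tends to $0$ or to $1$ as $t\to-\infty$.}
At any level $\ell\notin\{0,1\}$, the right-hand side of \eqref{4.theta} has
a fixed nonzero sign for all sufficiently negative times. During those times
$\theta$ takes the value $\ell$ at most once. So no such $\ell$ lies strictly
between the lower and upper limits of $\theta$, and $\theta$ has a limit. If
this limit were neither $0$ nor $1$, then $|\theta'|$ would be bounded away
from zero near $-\infty$, which is impossible.

\smallskip
\textsc{Step 2.} \emph{Both limits occur.}
Choose $T$ such that the right-hand side of \eqref{4.theta} is positive at
$\theta=1/2$ for $t\le T$. Then $b:=\wit r^-+w/2$ is a bounded lower solution
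of \eqref{4.ecu} on $(-\infty,T]$. By Proposition~\ref{3.ext} and
\eqref{2.comp}, the solution $\ma$ exists, the solution
$\rho:=y(\cdot,T,b(T))$ is bounded in the past, and
\[
 \rho\le b\le\ma\qquad\text{on }(-\infty,T]\,.
\]
By Step~1, $\rho$ approaches $\wit r^-$ and $\ma$ approaches $\wit a^-$ as
$t\to-\infty$. In particular these solutions are different, and there are
constants with $0<\delta_1\le\ma-\rho\le M_1$ on $(-\infty,T]$.

\smallskip
\textsc{Step 3.} \emph{The other solutions.}
Apply Proposition~\ref{3.log} to $\rho<\ma$ on $(-\infty,T]$. A solution
below $\ma$ is defined near $-\infty$. By \eqref{3.back} and \eqref{3.E} it
approaches $\rho$, and hence $\wit r^-$, as $t\to-\infty$. If $y_0>\ma(s)$,
then $y(\cdot,s,y_0)$ blows up in the past by the definition of $\ma$.
Finally, let $s\le t\le T$ and $|y_0-\ma(s)|\le\delta_1/2$. Then
$y_0-\rho(s)\ge(\ma(s)-\rho(s))/2$, so \eqref{3.for} and \eqref{3.E} show
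that $y(t,s,y_0)$ exists and
\[
 |\ma(t)-y(t,s,y_0)|\le M_1\,e^{-\delta_1(t-s)}\,.
\]
Thus $\ma$ is locally pullback attractive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{4.main}]
The cases exclude each other, because hyperbolic solutions are bounded.
Suppose that neither \textsc{Case B} nor \textsc{Case C} holds. Then
$\mr<\ma$ are globally defined and delimit the bounded solutions, by
Proposition~\ref{3.ext}(iii). Theorem~\ref{4.half} shows that $\ma$
approaches $\wit a^\pm$ and $\mr$ approaches $\wit r^\pm$ as
$t\to\pm\infty$. So the positive continuous function $\ma-\mr$ approaches
$w\ge\delta$ at both ends, and its infimum is positive. Theorem~\ref{3.hyp}
now gives \textsc{Case A} and the rest of (A).

In \textsc{Case B}, Proposition~\ref{3.ext}(iii) gives $\ma=\mr$, and (B)
restates Theorem~\ref{4.half}. In \textsc{Case C} no solution is globally
defined, so $\ma$ blows up in the future and $\mr$ in the past. The solutions
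which blow up at both ends are identified by Proposition~\ref{3.ext}. Any
$s<\min(l^-,l^+)$ and $y_0>\ma(s)$ provide one.
\end{proof}

\subsection{Dependence on the rate}
We return to $\G_c(t):=(2/\pi)\arctan(ct)$ with $c\ge0$, and add the
subscript $c$ to $\ma$, $\mr$ and $l^\pm$. As in \cite{lnor}, the
substitution $x=y-\G_c$ takes \eqref{1.ecu} to
\begin{equation}\label{4.x}
 x'=-x^2+p(t)-q_c(t)\,,\qquad q_c(t):=\frac{2c}{\pi\,(1+c^2t^2)}\,.
\end{equation}
It preserves boundedness, also when $\lb$ is added to both equations. So we
can define
\[
 \lb_*(c):=\lb^*(0,p-q_c)=\lb^*(2\G_c,p-\G_c^2)\,.
\]
Hypothesis~\ref{4.hipo} gives $\lb_*(0)<0$. Parts (i) and (ii) below are
deduced essentially as in \cite{lnor}. The proof of (iii) again avoids the
persistence theorem.

\begin{teor}\label{4.rate}
Assume Hypothesis~\ref{4.hipo}.
\begin{itemize}[leftmargin=2.2em]
\item[\rm(i)] Equation \eqref{1.ecu} is in \textsc{Case A}, \textsc{B} or
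\textsc{C} according to whether $\lb_*(c)$ is negative, zero or positive.
\item[\rm(ii)] The function $\lb_*$ is Lipschitz with constant $2/\pi$, and
$\lb_*(0)\le\lb_*(c)\le\n p+1$. The first inequality is strict for $c>0$ if
the bounded solution of $x'=-x^2+p(t)+\lb_*(0)$ is unique.
\item[\rm(iii)] Let $\lb_*(c_0)=0$, and let $\mb$ be the bounded solution of
\eqref{1.ecu} for $c_0$. As $c\to c_0$, we have $l_c^-\to\infty$ and
$l_c^+\to-\infty$. Moreover, $\ma_c\to\mb$ uniformly on each negative
half-line, and $\mr_c\to\mb$ uniformly on each positive half-line.
\end{itemize}
\end{teor}
\begin{proof}
(i) Combine Theorems~\ref{3.bif} and~\ref{4.main}.

(ii) By Proposition~\ref{3.ext}(iv), $\lb^*(0,p)$ is nonincreasing in $p$.
Together with Theorem~\ref{3.bif}(v), this makes it Lipschitz in $p$ with
constant $1$. The first assertions now follow from
$|\partial q_c/\partial c|\le2/\pi$, $q_c\ge0$ and
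$\n{p-\G_c^2}\le\n p+1$. Suppose that $c>0$ and $\lb_*(c)=\lb_*(0)$. A
bounded solution of $x'=-x^2+p-q_c+\lb_*(0)$ is then a lower solution of
$x'=-x^2+p+\lb_*(0)$, and not a solution. It lies between the extremal
solutions of the latter equation, which must therefore be different.

(iii) Let $a_c:=\ma_c-\G_c$, the upper extremal solution of \eqref{4.x}.
Since $q_c(t)\le1/(\pi|t|)$, there is $T$ such that $q_c\le3\delta^2/16$ on
$(-\infty,T]$ for all $c$. By \eqref{3.id}, $b:=\wit r+3w/4$ is a lower
solution of \eqref{4.x} there, and so $a_c\ge b$. On this half-line the
bounded function $u:=a_c-a_{c_0}$ satisfies
\[
 u'=-(a_c+a_{c_0})\,u+q_{c_0}-q_c\,,\qquad
 -(a_c+a_{c_0})\le-2b=\frac{w'}w-\frac w2\,.
\]
Variation of constants from $-\infty$ gives, for $t\le T$,
\[
 |u(t)|\le\n{q_c-q_{c_0}}\int_{-\infty}^t\frac M\delta\,
 e^{-\delta(t-l)/2}\,\rmd l\le\frac{4M}{\pi\delta^2}\,|c-c_0|\,.
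\]
Let $t_1>T$. Since $a_{c_0}$ is globally defined, continuous dependence shows
that $a_c$ is defined up to $t_1$ for $c$ near $c_0$, and that it converges
to $a_{c_0}$ uniformly on $[T,t_1]$ as well. Also, $\G_c\to\G_{c_0}$
uniformly on $\R$, because $c_0>0$. This proves the assertions on $l_c^-$ and
$\ma_c$, and time reversal gives the others.
\end{proof}

\section*{Concluding remarks}
In the time variable $\tau=\int_0^tw(l)\,\rmd l$, equation \eqref{4.theta} is
a perturbation of $\rmd\theta/\rmd\tau=\theta\,(1-\theta)$ which vanishes at
$-\infty$. On each half-line, therefore, the problem of \cite{lnor} is an
asymptotically autonomous one in other coordinates. This explains why the
recurrence properties of $p$ never enter.

The exact formulas are particular to quadratic equations, and we do not claim
the more general theorems of \cite{dno,lno1,lno2}. The proof of hyperbolicity
is less rigid. Let $x_1<x_2$ solve $x'=h(t,x)$, where $h$ is $C^2$ in $x$ and
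$h_{xx}\le-2\kappa<0$, and put $w=x_2-x_1$. Taylor's formula gives
$h_x(t,x_2)\le w'/w-\kappa\,w$ and $h_x(t,x_1)\ge w'/w+\kappa\,w$. So two
bounded and uniformly separated solutions are again hyperbolic, by the
integration which gave \eqref{3.E}.

\begin{thebibliography}{99}
\bibitem{apw} P.~Ashwin, C.~Perryman, S.~Wieczorek,
Parameter shifts for nonautonomous systems in low dimension: bifurcation- and
rate-induced tipping, \emph{Nonlinearity} \textbf{30} (2017), 2185--2210.

\bibitem{awvc} P.~Ashwin, S.~Wieczorek, R.~Vitolo, P.~Cox,
Tipping points in open systems: bifurcation, noise-induced and rate-dependent
examples in the climate system,
\emph{Phil. Trans. R. Soc. A} \textbf{370} (2012), 1166--1184.

\bibitem{belu} C.~Beekmann, K.~Lux-Gottschalk,
Optimal control of nonautonomous saddle node bifurcations,
arXiv:2607.10217 (2026).

\bibitem{dno} J.~Due\~nas, C.~N\'u\~nez, R.~Obaya,
Critical transitions for asymptotically concave or d-concave nonautonomous
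differential equations with applications in ecology, arXiv:2311.17566 (2023).

\bibitem{frey} D.R.~Frey,
The Riccati characteristic equation, arXiv:2604.20980 (2026).

\bibitem{ince} E.L.~Ince,
\emph{Ordinary Differential Equations}, Dover, New York, 1956.

\bibitem{lno1} I.P.~Longo, C.~N\'u\~nez, R.~Obaya,
Critical transitions in piecewise uniformly continuous concave quadratic
ordinary differential equations, arXiv:2110.10145 (2021).

\bibitem{lno2} I.P.~Longo, C.~N\'u\~nez, R.~Obaya,
Critical transitions for scalar nonautonomous systems with concave
nonlinearities: some rigorous estimates, arXiv:2304.06417 (2023).

\bibitem{lnor} I.P.~Longo, C.~N\'u\~nez, R.~Obaya, M.~Rasmussen,
Rate-induced tipping and saddle-node bifurcation for quadratic differential
equations with nonautonomous asymptotic dynamics,
\emph{SIAM J. Appl. Dyn. Syst.} \textbf{20} (2021), 500--540;
arXiv:2110.02608.

\bibitem{mawh} J.~Mawhin,
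First order ordinary differential equations with several periodic solutions,
\emph{Z. Angew. Math. Phys.} \textbf{38} (1987), 257--265.

\bibitem{nos} C.~N\'u\~nez, R.~Obaya, A.M.~Sanz,
Minimal sets in monotone and concave skew-product semiflows I: a general
theory, \emph{J. Differential Equations} \textbf{252} (2012), 5492--5517.

\bibitem{sase} R.J.~Sacker, G.R.~Sell,
Existence of dichotomies and invariant splittings for linear differential
systems II, \emph{J. Differential Equations} \textbf{22} (1976), 478--496.

\bibitem{tine} A.~Tineo,
First-order ordinary differential equations with several bounded separate
solutions, \emph{J. Math. Anal. Appl.} \textbf{225} (1998), 359--372.
\end{thebibliography}
\end{document}
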